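\documentclass[10pt,leqno]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{notations}[thm]{Notations}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\sO}{{\mathcal O}}\newcommand{\sB}{{\mathcal B}}
\newcommand{\sE}{{\mathcal E}}\newcommand{\sF}{{\mathcal F}}
\newcommand{\sK}{{\mathcal K}}\newcommand{\sL}{{\mathcal L}}
\newcommand{\sN}{{\mathcal N}}\newcommand{\sQ}{{\mathcal Q}}
\newcommand{\Z}{{\mathbb Z}}\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}\renewcommand{\P}{{\mathbb P}}
\newcommand{\Ci}{{\mathsf C}^{-1}}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\ch}{ch}\DeclareMathOperator{\gr}{gr}
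\DeclareMathOperator{\rank}{rank}

\begin{document}
\title[Hilbert-Kunz density functions in characteristic $0$]
{Existence of Hilbert-Kunz density functions in characteristic $0$ for surfaces and rings of complexity two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a three dimensional standard graded domain over an algebraically closed field of characteristic $0$, and let $I$ be a graded ideal of finite colength. We prove that the HK density functions of the mod $p$ reductions of $(R,I)$ converge uniformly as $p\to\infty$. Hence $e_{HK}^\infty(R,I)$ exists. We also obtain $e_{HK}^\infty$ for two dimensional rings without any grading and, in every dimension, for multigraded rings of complexity at most two.

These results follow from a formula, in terms of Higgs sheaves in characteristic $0$, for $\lim_{p\to\infty}h^0(F^*E_p)/p^2$, where $E$ is any vector bundle on a smooth projective surface.
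\end{abstract}
\maketitle

\section{Introduction}

For an ideal $I$ of finite colength in a $d$-dimensional Noetherian ring $R$ of characteristic $p>0$, Monsky [Mo] proved the existence of the {\em Hilbert-Kunz multiplicity}
$$e_{HK}(R,I)=\lim_{n\to\infty}\ell(R/I^{[q]})/q^d,\qquad q=p^n.$$
If the pair is standard graded and $d\geq 2$, this number is the integral of Trivedi's {\em HK density function} $f(R,I)$ ([T2]), the uniform limit of
$$f_n(R,I)(x)=\frac{1}{q^{d-1}}\,\ell\big(R/I^{[q]}\big)_{\lfloor xq\rfloor},\qquad x\geq 0.$$

From now on $k$ is an algebraically closed field of characteristic $0$. Any data of finite type over $k$ have a {\em spread}, that is, a model over a finitely generated subring $A\subset k$. For a closed point $s\in\Spec A$, let $k_s$ be the algebraic closure of its residue field and $p$ its characteristic. A subscript $s$ denotes the fiber over $k_s$. We write $\lim_{s\to s_0}a_s=a$ if, for each $\epsilon>0$, we have $|a_s-a|<\epsilon$ at all closed points of some nonempty open set. By Chevalley's theorem, such limits (and upper and lower limits) are unchanged when $A$ is enlarged.

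\vspace{5pt}
\noindent{\bf Question}. Do the following limits exist?
$$e_{HK}^\infty(R,I)=\lim_{s\to s_0}e_{HK}(R_s,I_s),\qquad f^\infty(R,I)=\lim_{s\to s_0}f(R_s,I_s).$$

The main theorem of Trivedi's paper [T3] gives $\|f_n-f_{n+1}\|\leq C/p^{n-d+2}$ in the supremum norm, with $C$ independent of $s$. This reduces the question to the convergence of $f_m(R_s,I_s)$ for one $m\geq d-1$. For the total colengths, Smirnov [Sm] proved the bound $C/p^n$ without a grading. So any $m\geq1$ may be used for $e_{HK}^\infty$, as was asked in [BLM]. (See [Sm] also for an announcement of P\'erez, Tucker and Yao.) These estimates do not compare different primes.

The existence of $e_{HK}^\infty$ is known for graded rings of dimension two ([T1]) and their Segre products ([T3]). It is also known for special rings where one can compute, such as toric rings, diagonal hypersurfaces ([GM], [CSTZ]) and further hypersurfaces, including the simple singularities ([Me], [CR]). The general problem is recorded as open in [CR]. To our knowledge the first open cases were graded rings of dimension three and ungraded rings of dimension two. We settle both.

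Let $R$ be a finitely generated domain of dimension $d$ over $k$. A {\em grading of complexity $c$} on $(R,I)$ is a grading of $R$ by $\Lambda\cong\Z^{d-c}$ such that $I$ is homogeneous and $\{u\mid R_u\neq0\}$ generates $\Lambda$.

\begin{thm}\label{main}
Let $R$ be a standard graded domain of dimension $d\geq2$ over $k$, and let $I$ be a proper homogeneous ideal of finite colength.
\begin{enumerate}
\item There are constants $c,C>0$ such that, for all closed points $s$ of a nonempty open subset of $\Spec A$ and all $n\geq0$,
$$c/p^n\leq\|f_n(R_s,I_s)-f(R_s,I_s)\|\leq C/p^n.$$
\item Suppose $d=3$. More generally, suppose $d\geq3$ and the grading of $(R,I)$ refines to one of complexity at most two. Then $f(R_s,I_s)$ converges uniformly to a Lipschitz function $f^\infty(R,I)$, and so does $f_m(R_s,I_s)$ for each $m\geq1$. In particular
$$e_{HK}^\infty(R,I)=\int_0^\infty f^\infty(R,I)(x)\,dx\quad\mbox{exists}.$$
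\end{enumerate}
\end{thm}

Part (1) is the analogue for density functions of Smirnov's estimate, and gives the optimal exponent in the theorem of [T3]. The main assertion is (2).

\begin{cor}\label{local}
Let $R$ be a finitely generated domain over $k$ of dimension $d\geq2$, and let $I$ be an ideal of finite colength. If $d=2$, or more generally if $(R,I)$ has a grading of complexity at most two, then $e_{HK}^\infty(R,I)$ exists.
\end{cor}

On a curve the limit is read off from a Harder-Narasimhan (HN) filtration in characteristic $0$. On a surface we use Higgs sheaves. Recall that a {\em Higgs sheaf} is a coherent sheaf $\sB$ with a linear map $\theta:\sB\to\sB\otimes\Omega^1$ such that $\theta\wedge\theta=0$. Below, a {\em surface} is smooth, projective and connected, and $F$ is the absolute Frobenius morphism.

\begin{defn}
Let $E$ be a vector bundle on a surface $X$ over $k$. A {\em test datum} for $E$ consists of the following objects, over some algebraically closed extension of $k$: a surjective morphism $\pi:Z\to X$ from a polarized surface, a torsion free sheaf $\sB$ on $Z$ with a nilpotent Higgs field, and a map of Higgs sheaves $\beta:\sB\to(\pi^*E,0)$. We require that every Higgs quotient of $\sB$ has degree $\geq0$, and that every Higgs subsheaf of $\ker\beta$ has degree $\leq0$. We allow $\sB=0$. Taking the supremum over all test data, put
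$$\hat h(E)=\sup\ \ch_2(\sB)/\deg\pi.$$
\end{defn}

\begin{thm}\label{surface}
For every vector bundle $E$ on a surface $X$ over $k$,
$$\lim_{s\to s_0}\frac{h^0(X_s,F^*E_s)}{p^2}=\hat h(E).$$
\end{thm}

The inverse Cartier transform of Ogus and Vologodsky [OV] turns a test datum into sections of $F^*E_s$ in every large characteristic. The converse is Proposition~\ref{key}. There we truncate a free resolution to get a bundle of bounded rank that accounts for nearly all sections of $F^*E_s$. A universal property gives this bundle a connection, and forces the connection to have logarithmic poles and nilpotent $p$-curvature. On a ramified cover, its Cartier transform lies in a bounded family, and therefore comes from characteristic $0$.

Several ideas have antecedents. The definition of $\hat h$ is modelled on the Chern degree functions of Lahoz and Rojas [LR], with Higgs fields and covers added. The use of [OV] for Chern class inequalities is as in Langer's paper [L2]. The principle that rigidity forces nilpotent $p$-curvature is due to Esnault and Groechenig [EG]. For ultraproducts in reduction mod $p$ see [Sc]. Li, Liu, Perry and Zhao [LLPZ] have recently bounded the instability of Frobenius pull backs of tilt semistable objects; we do not use their results.

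We do not answer the Question in complexity greater than two, and we obtain no rate of convergence in Theorem~\ref{main}(2). See Remark~\ref{open}.

\section{A key proposition}

We first recall the inverse Cartier transform ([OV, Theorem~2.8]; see also [LSZ]). Let $Z$ be a surface in characteristic $p$ with a lifting to the Witt vectors $W_2$, and let $1\leq r<p$. Consider the Higgs sheaves on which every product of $r$ components of $\theta$ vanishes. There is an exact equivalence $\Ci$ from these to the coherent sheaves with an integrable connection whose $p$-curvature has the same property. It sends $(V,0)$ to $F^*V$ with its canonical connection. The sheaf $\Ci\sB$ is locally isomorphic to $F^*\sB$. Filtering $\sB$ by the kernels of the powers of $\theta$ shows that numerically
$$\ch_i(\Ci\sB)=p^i\ch_i(\sB).$$

The next two lemmas use standard arguments.

\begin{lemma}\label{gap}
Let $(Z,H)$ be a polarized surface such that $\Omega^1_Z$ is a subbundle of a sum of copies of $\sO(aH)$, $a\geq0$. Let $V$ be a torsion free sheaf of rank $r$ with a connection or a Higgs field. If all nonzero invariant subsheaves have slope $\leq\mu$, then $\mu_{\max}(V)\leq\mu+raH^2$.
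\end{lemma}
\begin{proof}
For a step $V_i$ of the HN filtration, the induced map $V_i\to V/V_i\otimes\Omega^1_Z$ is linear. It vanishes if the HN slopes drop by more than $aH^2$ at $V_i$. So the first nonzero invariant step has slope at least $\mu_{\max}(V)-raH^2$.
\end{proof}

\begin{lemma}\label{bounds}
Let $\sB$ be a torsion free nilpotent Higgs sheaf on a polarized surface $Z$ in characteristic $0$. The following hold on a nonempty open subset of the base of a spread, for any liftings of the $Z_s$.
\begin{enumerate}
\item If all Higgs subsheaves of $\sB$ have degree $\leq0$, then $h^0(\Ci\sB_s)=O(1)$.
\item If all Higgs quotients of $\sB$ have degree $\geq0$, then
$h^0(\Ci\sB_s)\geq p^2\ch_2(\sB)-O(p)$.
\end{enumerate}
\end{lemma}
\begin{proof}
If the hypothesis fails on a fiber, that fiber has a torsion free Higgs quotient of degree less than $\deg\sB$ in case (1), or less than $0$ in case (2). By Grothendieck's lemma such quotients have finitely many Hilbert polynomials. Higgs quotients form a closed subset of the relative Quot scheme, which is proper. So the hypothesis holds over a nonempty open set (compare [HL, Proposition~2.3.1]).

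Put $V=\Ci\sB_s$. All horizontal subsheaves of $V$ in case (1), and of $V^\vee$ in case (2), have degree $\leq0$. By Lemma~\ref{gap}, $\mu_{\max}(V)$, respectively $\mu_{\max}(V^\vee\otimes\omega_{Z_s})$, is bounded above.

A torsion free sheaf whose rank and $\mu_{\max}$ are bounded above has bounded $h^0$. Indeed, the subsheaf generated by its sections contains a trivial sheaf $\sO^{r'}$ of the same rank. By Cramer's rule it lies in $\sO(D)^{r'}$, with $D$ effective of bounded degree. This proves (1). In case (2) it gives $h^2(V)=O(1)$, and we apply Riemann-Roch.
\end{proof}

\begin{notations}\label{ultra}
For the rest of this section $E$ is a vector bundle on a surface $X$ over $k$. We choose a smooth very ample divisor $H$, a finite map $g:X\to\P^2$ with $g^*\sO(1)=\sO(H)$, and a spread over $A$.

Take a sequence of closed points $s$ that eventually lies in each nonempty open subset of $\Spec A$, and a nonprincipal ultrafilter on its index set. The ultraproduct $\Bbbk$ of the fields $k_s$ is algebraically closed and contains $A$. We work with sequences of objects over the $k_s$ and omit the index $s$.
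\begin{enumerate}
\item An object of finite type over $\Bbbk$ is defined over a finitely generated subring $A'\supset A$, which we may take smooth over $\Z$. The inclusion $A'\subset\Bbbk$ is represented by maps $A'\to k_s$, so the object has reductions over the $k_s$, and these lift to $W_2(k_s)$. Such a sequence of reductions is called {\em fixed}.
\item A sequence of $k_s$-points of a fixed scheme gives a $\Bbbk$-point. So a sequence of objects from a bounded family is fixed. For instance, a sequence of plane curves of bounded degree is fixed.
\item A {\em constant} is a number independent of $s$. Every assertion is meant for a set of $s$ in the ultrafilter. This set may depend on the constants and fixed objects that occur in the assertion.
\end{enumerate}
A sequence $Q$ of coherent sheaves on a fixed surface with a very ample $\sO(1)$ is {\em boundedly regular} if it is $c$-regular, in the sense of Castelnuovo and Mumford, for some constant $c$. The Chern classes of $Q$ need not be bounded.
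\end{notations}

\begin{lemma}\label{reg}
\begin{enumerate}
\item $Q$ is boundedly regular if and only if it has a presentation $V_1^{N_1}\to V_0^{N_0}\to Q\to0$ with fixed vector bundles $V_i$, where the $N_i$ may depend on $s$. One can take $V_i=\sO(-c_i)$. Bounded regularity is preserved by extensions, by tensor products with fixed bundles, and by pull back along fixed morphisms of surfaces.
\item Let $Q$ be torsion free and boundedly regular. Then $Q^{\vee\vee}$ is boundedly regular. So is any $Q'$ with $Q\subset Q'\subset Q(D)$, for a fixed effective divisor $D$, such that $Q'(c)$ is globally generated for some constant $c$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Since $H^2$ is right exact, a presentation gives $H^{>0}(Q(t))=0$ whenever $H^{>0}(V_0(t))=H^2(V_1(t))=0$. Conversely, let $Q$ be $c$-regular, and let $J$ be the kernel of $H^0(Q(c))\otimes\sO\to Q(c)$. Then $H^{>0}(J(t))=0$ for all $t\geq0$ with $H^{>0}(\sO(t))=0$. So a constant twist of $J$ is globally generated. The last assertion is now clear.

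(2) The sheaf $Q^{\vee\vee}/Q$ has finite length. The sheaf $Q'/Q$ is a quotient of a sum of copies of $\sO_D(-c)$, and $H^1$ is right exact on $D$.
\end{proof}

We regard sections of twists of a torsion free sheaf as elements of its generic fiber.

\begin{defn}
Let $G$ be a sequence of vector bundles on a fixed surface. A {\em hull} of $G$ is a map $\phi:P\to G$, where $P$ is a boundedly regular vector bundle of constant rank, such that for every fixed divisor $D$:
\begin{enumerate}
\item[(a)] $\phi$ is injective on $H^0(P(D))$;
\item[(b)] $H^0(G(D))\subset\phi\big(H^0(P(D'))\big)$ for some fixed divisor $D'$.
\end{enumerate}
\end{defn}

Let $\rho$ be a fixed birational morphism of surfaces. Sections of $\rho^*P(D)$ are sections of $P(\rho_*D)$, and likewise for $G$. Hence $\rho^*P$ is a hull of $\rho^*G$. So is any boundedly regular bundle between $\rho^*P$ and a fixed twist $\rho^*P(D)$ that maps into $\rho^*G$.

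\begin{lemma}\label{lift}
Let $\phi:P\to G$ be a hull, $Q$ boundedly regular, and $D$ fixed. Every map $Q\to G(D)$ lifts to a map $Q\to P(D')$ for some fixed $D'$. Any two such lifts agree.
\end{lemma}
\begin{proof}
Take a presentation $\sO(-c_1)^{N_1}\to\sO(-c_0)^{N_0}\to Q\to0$. The images of the generators lift by (b). By (a), these lifts are unique and satisfy the relations.
\end{proof}

As $E$ is a subbundle of some $\sO(aH)^N$, restriction to $H$ gives a constant $C_0$ with
\begin{equation}\label{diff}
0\leq h'(m):=h^0(F^*E(mH))-h^0(F^*E((m-1)H))\leq C_0p\quad\mbox{for all } m\leq p.
\end{equation}

\begin{lemma}\label{exist}
Let $\epsilon>0$. There are integers $j=j_s\in[-\epsilon p,0]$ such that $G=F^*E(jH)$ has a hull $\phi:P\to G$. Moreover $\ker\phi$ embeds in $\sO_X^r$, where $r=\rank P$.
\end{lemma}
\begin{proof}
Take a constant integer $b$ with $b\lfloor\epsilon p\rfloor>C_0p$. Let $j$ maximize $h'(j)-bj$ among the integers in $[-\epsilon p,p]$. By (\ref{diff}) we have $j<0$. Hence
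\begin{equation}\label{sun}
h'(j+m)-h'(j)\leq bm\qquad(0\leq m\leq p).
\end{equation}

\noindent{\em Step 1: truncations.}
The module $\oplus_mH^0(\P^2,g_*G(m))$ has depth at least two. So its minimal free resolution gives an exact sequence
$$0\to\sF_1\to\sF_0\to g_*G\to0,$$
where the $\sF_i$ are sums of line bundles. Let $\sF_i^{\leq m}$ be the sum of the summands $\sO(-a)$ with $a\leq m$, and put $\sN_m=\sF_0^{\leq m}/\sF_1^{\leq m}$. Then $\sN_\infty=g_*G$, the sheaf $\sN_m$ is $m$-regular, and $H^0(\sN_m(m))=H^0(g_*G(m))$.

If $\nu_a$ is the multiplicity of $\sO(-a)$ in $\sF_0$ minus that in $\sF_1$, then $h'(j+m)=\sum_{a\leq m}\nu_a(m-a+1)$. Therefore
$$r_m:=\rank\sN_m=h'(j+m)-h'(j+m-1),\qquad \deg\sN_m=h'(j+m)-(m+1)r_m.$$
By (\ref{sun}), $r_1+\cdots+r_m\leq bm$. So for each constant $m\geq1$, the rank $r_m$ is constant and $\deg\sN_m=h'(j)+O(1)$. Moreover $r_m\leq b$ for infinitely many $m$.

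For $m\leq m'\leq\infty$, let $\sK$, $\sL_{m,m'}$ and $\sQ$ be the kernel, image and cokernel of $\sN_m\to\sN_{m'}$. The snake lemma gives
$$0\to\sK\to\sF_1^{\leq m'}/\sF_1^{\leq m}\to\sF_0^{\leq m'}/\sF_0^{\leq m}\to\sQ\to0.$$
Thus $\sK$ embeds in a sum of copies of $\sO(-m)$. Taking $m'=\infty$, we see that $\sN_m$ is torsion free.

Now let $1\leq m\leq m'$ be constants. Since $\sQ(m')$ is globally generated, $\deg\sQ\geq-m'r_{m'}$. So $\deg\sK=\deg\sN_m-\deg\sN_{m'}+\deg\sQ$ is bounded below. All subsheaves of $\sK$ have degree $\leq0$. Hence, for $t+3>-\deg\sK$, there is no nonzero map $\sK\to\sO(-t-3)$; that is, $H^2(\sK(t))=0$. It follows that $\sL_{m,m'}$ is boundedly regular, of degree $h'(j)+O(1)$.

\vspace{3pt}
\noindent{\em Step 2: a hull of $g_*G$.}
The minimum of $\rank\sL_{m,m'}$ over constants $m'\geq m$ is at most $b$, and is nondecreasing in $m$. Choose $m_0\geq1$ at which this minimum is largest, and let it be attained at $m'=m_1$. Put $\sL=\sL_{m_0,m_1}^{\vee\vee}$. For a constant $m\geq m_0$ and any sufficiently large constant $m'$, we have
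$$\sL_{m_0,m_1}\cong\sL_{m_0,m'}\subset\sL_{m,m'}.$$
These torsion free sheaves have equal ranks, and their degrees differ by a bounded amount. The determinant of the inclusion therefore defines a fixed divisor $D$, and $\sL_{m,m'}\subset\sL(D)$. Every section of $g_*G(m)$ lifts to $\sL_{m,m'}(m)$, so $\sL\to g_*G$ satisfies (b). Since $\sL_{m_0,m'}\subset\sN_{m'}$, the kernel of $\sL\to g_*G$ embeds in a sum of copies of $\sO(-m')$, for every large constant $m'$. This gives (a).

\vspace{3pt}
\noindent{\em Step 3: a hull of $G$.}
By Lemma~\ref{lift}, the multiplication map $g_*\sO_X\otimes\sL\to g_*G$ lifts to $\alpha:g_*\sO_X\otimes\sL\to\sL(D)$, for some fixed effective $D$. By uniqueness of lifts, $\alpha$ is unital and associative. So the generic fiber $W$ of $\sL$ is a vector space over the function field of $X$, and it maps linearly to the generic fiber of $G$.

Let $P$ be the double dual of the image of $g^*\sL$ in $W$. Then $\sL\subset{\rm im}\,\alpha\subset g_*P\subset\sL(D)$, and $g_*P=({\rm im}\,\alpha)^{\vee\vee}$. By Lemma~\ref{reg}(2), $P$ is boundedly regular. Hence $\phi:P\to G$ is a hull.

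Finally, $g_*\ker\phi$ embeds in a sum of copies of $\sO(-t)$ for every constant $t$. By duality for $g$, $\ker\phi$ embeds in a sum of copies of $\omega_X((3-t)H)$, and hence of $\sO_X$. At most $r$ summands are needed.
\end{proof}

We keep $G$, $P$, $r$ and $W$ as above. The generic fiber of $G$ carries the canonical connection of $F^*E$, which has zero $p$-curvature.

\begin{lemma}\label{log}
There is an integrable connection $\nabla$ on $W$ for which $\phi$ is horizontal. Moreover there are a fixed birational morphism of surfaces $\rho:Y\to X$, a fixed simple normal crossing divisor $\Delta$ on $Y$, a constant $c$ and a hull $B$ of $\rho^*G$, such that
$\rho^*P\subset B\subset\rho^*P(c\Delta)$ and $B$ is stable under $T=T_Y(-\log\Delta)$.
\end{lemma}
\begin{proof}
Let ${\mathcal D}_1$ be the sheaf of differential operators of order $\leq1$ on $X$. The sheaf ${\mathcal D}_1\otimes_{\sO}P$ is an extension of $T_X\otimes P$ by $P$, so it is boundedly regular. Its map to $G(H)$, given by $\xi\otimes w\mapsto\xi(\phi w)$, lifts to $P(D)$ for a fixed effective $D$. By uniqueness, the lift is the inclusion on $P$. So it defines a connection $\nabla:P\to P(D)\otimes\Omega_X^1$ for which $\phi$ is horizontal. The curvature is a map from $\wedge^2T_X\otimes P$ to a fixed twist of $P$, and it is killed by $\phi$. By uniqueness it vanishes.

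Let $\rho$ be a log resolution of $D+H$, and let $\Delta$ be the reduced inverse image of $D+H$. Then $\rho^*G$ is stable under $T$. Put
$$Q_0=\rho^*P,\qquad Q_{m+1}=Q_m+\nabla_TQ_m,\qquad \gr_m=Q_m/Q_{m-1},\qquad \gr_0=Q_0.$$
We have $\phi(Q_m)\subset\rho^*G$, and $Q_m\subset Q_0(mN\Delta)$ for a constant $N$. The connection induces linear surjections $T\otimes\gr_m\to\gr_{m+1}$. So $\sO(-N\Delta)$ kills $\gr_m$ for all $m\geq1$.

\vspace{3pt}
\noindent{\bf Claim}. There is one constant $c_1$ such that $Q_m$ is $c_1$-regular for every constant $m$.
\vspace{3pt}

Let $\Sigma$ be a component of $\Delta$. Choose fixed coordinates $x,y$ near its generic point, with $\Sigma=\{x=0\}$, and put $\vartheta=x\partial_x$. Take the ultraproduct of the local rings $\sO_{Y,\Sigma}$ and divide by $\cap_n(x^n)$. The result is a discrete valuation ring containing $\Q$, with derivations $\vartheta$ and $\partial_y$. In a basis of $Q_0$, the matrices of $\nabla$ have poles of bounded order. So they define an integrable connection over the fraction field of this ring, to which Lemma~\ref{app} (in the Appendix) applies. Its conclusion can be tested in the finite length modules $x^{-(m+1)N}Q_0/Q_0$, whose formation commutes with the ultraproduct. We obtain a constant $m_0\geq1$ such that
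\begin{equation}\label{euler}
\vartheta:\gr_m\to\gr_{m+1}\ \mbox{ is onto at the generic point of $\Sigma$, for constants $m\geq m_0$.}
\end{equation}

Choose a chain of invertible ideals from $\sO_Y$ to $\sO(-N\Delta)$ with steps of the form $J\supset J(-\Sigma)$. It filters each $\gr_m$, $m\geq1$, with quotients
$$\Gamma_m=J\gr_m/J(-\Sigma)\gr_m.$$
The sheaf $\Gamma_m$ is a quotient of $(J\otimes T^{\otimes m}\otimes Q_0)|_\Sigma$. Hence there is a constant $t_0$ with $H^1(\Gamma_m(t))=0$ for $t\geq t_0$ and $1\leq m\leq m_0$.

The class of $\vartheta$ is a global section of $T|_\Sigma$, namely the one dual to the residue map. So it defines a map $\Gamma_m\to\Gamma_{m+1}$ on all of $\Sigma$. By (\ref{euler}), the cokernel has finite length for $m\geq m_0$. Thus $H^1(\Gamma_m(t))=0$ for $t\geq t_0$ and every constant $m\geq 1$. As $Q_0$ is boundedly regular, the claim follows.

Write $\sO_Y(1)=\sO(H_Y)$. By (b) there is a fixed $D'$, independent of $m$, such that all sections of $\rho^*G(c_1H_Y)$ lift to $Q_0(D')$. By (a), a section $w$ of $Q_m(c_1H_Y)$ equals the lift of $\phi(w)$. These sections generate $Q_m(c_1H_Y)$, so $Q_m(c_1H_Y)\subset Q_0(D')$. Thus $\deg Q_m-\deg Q_0$ is bounded independently of $m$. It follows that $\gr_{m+1}$ has finite length for some constant $m$. Take $B=Q_m^{\vee\vee}$.
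\end{proof}

\begin{lemma}\label{nil}
The $p$-curvature of $\nabla$ is nilpotent.
\end{lemma}
\begin{proof}
Write $\Omega=\Omega^1_Y(\log\Delta)$. The $p$-curvature is a horizontal map $\psi:B\to B\otimes F^*\Omega$, and $(\phi\otimes1)\psi=0$.

A lifting of $(Y,\Delta)$ to $W_2$ gives an extension of bundles with integrable logarithmic connections
$$0\to\sO_Y\to\sE\to F^*\Omega\to0,$$
as follows ([DI, \S2 and \S4.2], [OV]). Lift Frobenius on each chart by $t_i\mapsto t_i^p$, for coordinates adapted to $\Delta$. The differentials of these liftings, divided by $p$, are maps $\zeta_a:F^*\Omega\to\Omega$. The differences of the liftings, divided by $p$, give a cocycle $h_{ab}:F^*\Omega\to\sO$ with $\zeta_a-\zeta_b=\nabla h_{ab}$. This cocycle glues the local connections $(u,\omega)\mapsto(du+\zeta_a\omega,\nabla\omega)$ on $\sO\oplus F^*\Omega$.

Let $\tilde B$ be the pull back of $B\otimes\sE\to B\otimes F^*\Omega$ along $\psi$. It is an extension of $B$ by $B$, so it is boundedly regular. Since $(\phi\otimes1)\psi=0$, the map $\phi\otimes1$ induces a horizontal map $\tilde\phi:\tilde B\to\rho^*G$ that extends $\phi$ on the subbundle $B$.

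Lift $\tilde\phi$ to $\sigma:\tilde B\to B(D')$ by Lemma~\ref{lift}. By uniqueness, $\sigma$ is the identity on the subbundle $B$. Also $\nabla\sigma-\sigma\nabla$ is a linear map from $T\otimes\tilde B$ to a fixed twist of $B$, and it is killed by $\phi$. So $\sigma$ is horizontal.

Use one chart to write the generic fiber of $\tilde B$ as $W\oplus W$. Put $\nabla_i=\nabla_{\partial/\partial t_i}$, and $\psi_i=\nabla_i^p$ on $W$. Since $(p-1)!=-1$, we have
$$\nabla_i(w',w)=(\nabla_iw'+t_i^{p-1}\psi_iw,\ \nabla_iw),\qquad \nabla_i^p(w',w)=(\psi_iw'-\psi_iw,\ \psi_iw).$$
Write $\sigma(w',w)=w'+Uw$. As $\sigma$ commutes with $\nabla_i^p$, we get $\psi_i=[U,\psi_i]$. Thus every positive power of $\psi_i$ has trace zero. Since $r<p$, the commuting operators $\psi_1,\psi_2$ are nilpotent.
\end{proof}

\begin{prop}\label{key}
Let $\lambda$ be the limit of $h^0(F^*E)/p^2$ along the ultrafilter. For every $\eta>0$ there is a test datum for $E$ over $\Bbbk$ with $\ch_2(\sB)/\deg\pi\geq\lambda-\eta$.
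\end{prop}
\begin{proof}
Take $\epsilon>0$, and let $G,P,B$ be as above. By (\ref{diff}), $h^0(F^*E)\leq h^0(G)+C_0\epsilon p^2$. If $r=0$ then $h^0(G)=0$, and the zero datum has value at least $\lambda-C_0\epsilon$. So assume $r\geq1$.

We have $\deg P\leq O(p)$, because $\ker\phi\subset\sO_X^r$ and $G\subset\sO(apH)^N$. A constant twist of $\det P$ is effective. Hence $c_1(P)$, and so also $c_1(B)$, has intersection number $O(p)$ with each fixed divisor. Choose a constant $c_2$ so large that $B$ is $c_2$-regular and, by (b), $h^0(G)\leq h^0(B(c_2H_Y))$. Riemann-Roch then gives
\begin{equation}\label{k1}
\ch_2(B)\geq h^0(F^*E)-C_0\epsilon p^2-O(p).
\end{equation}

\noindent{\em Step 1: removing the poles.}
Let $e\geq1$ be a constant. By Kawamata's covering lemma [La, Proposition~4.1.12], there is a fixed finite map of surfaces $\tau:Z\to Y$ with $\tau^*\Delta=e\Delta'$. Here $\Delta'$ has simple normal crossings, and the reduced preimage of each component of $\Delta$ is smooth. Put $\pi=\rho\tau$ and $\delta=\deg\pi$, and polarize $Z$. From now on implied constants may depend on $e$.

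The bundle $B_0=\tau^*B$ is stable under $T_Z(-\log\Delta')$. Put $B_{m+1}=B_m+\nabla_{T_Z}B_m$. By induction, $B_m$ is stable under $T_Z(-\log\Delta')$ and lies in $B_0(m\Delta')$. At the generic point of a component $\{z=0\}$ of $\Delta'$ we have $B_m=\sum_{i\leq m}\nabla_{\partial_z}^iB_0$, and $\nabla_{\partial_z}^{rp}=0$ by Lemma~\ref{nil}. Hence
$$B'=B_{rp}^{\vee\vee}\subset B_0(rp\Delta')$$
is a vector bundle on which $\nabla$ has no poles. Since $j\leq0$, $\phi$ maps $B_0$ into $F^*\pi^*E$. Being horizontal, it maps $B'$ into $F^*\pi^*E$.

We estimate $\ch_2(B')$. We have $T_Z/T_Z(-\log\Delta')=\oplus\sO_{\Sigma'}(\Sigma')$, where $\Sigma'$ runs over the components of $\Delta'$. So for $m\geq1$ the connection gives a map
$$\oplus_{\Sigma'}B_0(m\Sigma')|_{\Sigma'}\to B_m/B_{m-1}$$
whose cokernel has finite length. As $B(c_2H_Y)$ is globally generated, $B_m/B_{m-1}$ contains, with finite colength, a sum of sheaves $\sO_{\Sigma'}(m\Sigma'-c_2\tau^*H_Y)$, with at most $r$ summands for each $\Sigma'$. Thus, uniformly in $m$,
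$$\chi(B_m/B_{m-1})\geq-rm\sum|\Sigma'^2|-O(1).$$
If $\Sigma'$ lies over $\Sigma$, then $\Sigma'^2=\deg(\Sigma'/\Sigma)\Sigma^2/e$. For a given $\Sigma$, these degrees add up to $\delta/e$. So $\sum|\Sigma'^2|=\delta\gamma/e^2$, where $\gamma=\sum|\Sigma^2|$.

The class $c_1(B')$ has intersection number $O(p)$ with each fixed divisor, since $B_0\subset B'\subset B_0(rp\Delta')$. Summing over $m\leq rp$ and using Riemann-Roch, we get
\begin{equation}\label{k2}
\ch_2(B')/\delta\geq\ch_2(B)-r^3\gamma p^2/e^2-O(p).
\end{equation}

\noindent{\em Step 2: passing to characteristic $0$.}
Write $B'=\Ci\sB$ and $\phi=\Ci\beta$, where $\beta:\sB\to(\pi^*E,0)$ is a map of nilpotent Higgs bundles. Since $B'(c_2\tau^*H_Y)$ is generically generated by its sections, the degrees of the quotients of $B'$ are bounded below by a constant. The functor $\Ci$ multiplies degrees by $p$. Hence every Higgs quotient of $\sB$ has degree $\geq0$.

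The class $c_1(\sB)$ has bounded intersection number with each fixed divisor. So Lemma~\ref{gap} bounds $\mu_{\max}(\sB)$ above, and (\ref{k1}) and (\ref{k2}) bound $\chi(\sB)$ below. We now use the boundedness theorem of Maruyama and Langer [L1, Theorem~4.4]: on the fibers of a projective family of surfaces, the vector bundles of given rank and degree, with $\mu_{\max}$ bounded above and $\chi$ bounded below, form a bounded family.

Thus $\sB$ is fixed. Its Higgs field and $\beta$ are sections of fixed bundles, so they are fixed too. Over $\Bbbk$, all Higgs quotients of $\sB$ have degree $\geq0$, because their reductions do.

\vspace{3pt}
\noindent{\em Step 3: correcting the kernel.}
Over $\Bbbk$, let $\sK_+$ be a Higgs subsheaf of $\ker\beta$ of maximal degree. We may take it saturated. Its Higgs quotients have degree $\geq0$, and the Higgs subsheaves of $(\ker\beta)/\sK_+$ have degree $\leq0$. So $\sB/\sK_+\to\pi^*E$ is a test datum.

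Choose a fixed ample effective divisor $D_0$ on $X$, independent of $e$, with $\Delta\leq\rho^*D_0$. Then $B'\subset\pi^*(P(lD_0))$, where $l=c+\lceil rp/e\rceil$. Choose an embedding $\pi_*\sO_Z\subset\sO_X(D_1)^\delta$ with $D_1$ fixed. The sections of $B'$ killed by $\phi$ then embed in $H^0(X,(\ker\phi)(lD_0+D_1))^\delta$, where $\ker\phi\subset\sO_X^r$ is the kernel on $P$. By Lemma~\ref{bounds}(2),
\begin{align*}
p^2\ch_2(\sK_+)&\leq h^0(\Ci\sK_+)+O(p)\\
&\leq r\delta\,h^0(\sO_X(lD_0+D_1))+O(p)\leq\delta r^3D_0^2\,p^2/e^2+O(p).
\end{align*}
Combine this with (\ref{k1}) and (\ref{k2}), divide by $p^2$ and pass to the limit:
$$\ch_2(\sB/\sK_+)/\delta\geq\lambda-C_0\epsilon-r^3(\gamma+D_0^2)/e^2.$$
The numbers $r$, $\gamma$ and $D_0^2$ do not depend on $e$. Now choose $\epsilon$ small, and then $e$ large.
\end{proof}

\section{Reduction mod $p$ and the limit density function}

In this section all estimates are uniform on a nonempty open subset of $\Spec A$. We enlarge $A$ when necessary.

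\begin{lemma}\label{twist}
Let $X$ be a surface over $k$. Let $G_s$ be vector bundles on $X_s$, each contained with torsion free quotient in a sum of a bounded number of line bundles. Suppose these line bundles are combinations, with coefficients $O(p)$, of finitely many given divisors on $X$. Then, for every divisor $D$ on $X$ and every surjective map of surfaces $\pi:Z\to X$,
$$h^0(G_s(D))=h^0(G_s)+O(p),\qquad h^0(\pi^*G_s)=\deg\pi\cdot h^0(G_s)+O(p).$$
\end{lemma}
\begin{proof}
On a given integral curve, a given twist of $G_s$ restricts to a subsheaf of a sum of line bundles of degree $O(p)$. Adding or removing one curve at a time proves the first formula. A basis of $k(Z)$ over $k(X)$ gives
\begin{equation}\label{sand}
\sO_X(-D)^{\deg\pi}\subset\pi_*\sO_Z\subset\sO_X(D)^{\deg\pi}
\end{equation}
for some $D$. The second formula now follows from the projection formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{surface}]
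Given a test datum, spread it out over a ring smooth over $\Z$, so that $\ker\beta$ commutes with restriction to the fibers. Apply $\Ci$ to $0\to\ker\beta_s\to\sB_s\to\pi^*E_s$. Lemma~\ref{bounds} gives
$$h^0(Z_s,F^*\pi^*E_s)\geq h^0(\Ci\sB_s)-h^0(\Ci\ker\beta_s)\geq p^2\ch_2(\sB)-O(p).$$
By Lemma~\ref{twist}, it follows that $\liminf_{s\to s_0}h^0(F^*E_s)/p^2\geq\hat h(E)$.

The upper limit $\lambda$ is finite, since $h^0(F^*E_s)=O(p^2)$. As $A$ is countable, $\lambda$ is attained along a sequence as in Notations~\ref{ultra}. Proposition~\ref{key} gives test data over $\Bbbk$ of value at least $\lambda-\eta$. Each is defined over the algebraic closure of a finitely generated field containing $A$. This field embeds over $A$ in an algebraically closed extension of $k$, and the degree conditions are unchanged by such extensions. Hence $\lambda\leq\hat h(E)$.
\end{proof}

\begin{cor}\label{sum}
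Let $\Theta_1,\ldots,\Theta_\mu$ be $\Q$-divisors on a surface $X$ over $k$. Then
$$p^{-2}\dim\sum_iH^0(X_s,\lfloor p\Theta_i\rfloor)$$
converges as $s\to s_0$. Here the sum is taken inside the function field of $X_s$.
\end{cor}
\begin{proof}
Choose $\pi:Z\to X$, of degree $\delta$, such that all $\pi^*\Theta_i$ are integral. (Adjoin roots of local equations and resolve.) Let $E$ and $G_s$ be the kernels of the summation maps
$$\oplus_i\sO_Z(\pi^*\Theta_i)\to k(Z),\qquad \oplus_i\sO_{X_s}(\lfloor p\Theta_i\rfloor)\to k_s(X_s).$$
They are reflexive, hence locally free. Since $F$ is flat, $F^*E_s$ is the kernel of the summation map on $\oplus_i\sO(p\pi^*\Theta_i)$. So (\ref{sand}) gives $G_s(-D)^\delta\subset\pi_*F^*E_s\subset G_s(D)^\delta$, with $D$ independent of $s$. By Lemma~\ref{twist} and Theorem~\ref{surface}, $h^0(G_s)/p^2\to\hat h(E)/\delta$. The same argument applies to each $\sO(\lfloor p\Theta_i\rfloor)$. The required limit is therefore
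$\big(\sum_i\hat h(\sO(\pi^*\Theta_i))-\hat h(E)\big)/\delta$.
\end{proof}

We shall use the following inequality, for finite dimensional subspaces $U_i\subset U_i'$ of a vector space:
\begin{equation}\label{lin}
0\leq\dim\sum U_i'-\dim\sum U_i\leq\sum\dim(U_i'/U_i).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}(1)]
As in [T3] and [Sm], we use a separable Noether normalization. We may assume that each $R_s$ is a domain with the Hilbert function of $R$, finite and generically separable over $k_s[x_1,\ldots,x_d]$, where the $x_i$ are linear forms. Then $\dim R_m=am^{d-1}+O((1+m)^{d-2})$ for $m\geq0$, with $a>0$.

Let $h_1,\ldots,h_\mu$ be homogeneous generators of $I$, and put $\ell_q(m)=\dim(R_s/I_s^{[q]})_m$. We may assume $(R_s)_{n_0}\subset I_s$ for all $s$. Then $\ell_q(m)=0$ for $m\geq Nq$, where $N=n_0\mu$. Applying (\ref{lin}) to the graded pieces of $x_1h_i^qR_s\subset h_i^qR_s$ and of $x_1R_s\subset R_s$, we get
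\begin{equation}\label{lip}
|\ell_q(m)-\ell_q(m-1)|=O(q^{d-2})\quad\mbox{for all } m.
\end{equation}

Put $R^\flat=\sum x^\alpha R_s^p\subset R_s$, where $\alpha\in\{0,\ldots,p-1\}^d$. The sum is direct, by separability. For each $m$ there are $p^{d-1}$ indices $\alpha$ with $|\alpha|\equiv m\pmod p$. For these, the integer $m_\alpha=(m-|\alpha|)/p$ is within $d$ of $m/p$. We have
$$\dim R^\flat_m=\sum_\alpha\dim R_{m_\alpha},\qquad \dim\Big(R^\flat\Big/\sum_ih_i^{pq}R^\flat\Big)_m=\sum_\alpha\ell_q(m_\alpha).$$
By the first formula, $R^\flat_m$ has codimension $O(p^{d-1}q^{d-2})$ in $(R_s)_m$ for $m\leq Npq$. The second formula, with (\ref{lin}) and (\ref{lip}), then gives
$$\ell_{pq}(m)=p^{d-1}\ell_q(\lfloor m/p\rfloor)+O(p^{d-1}q^{d-2}).$$
This says that $\|f_{n+1}-f_n\|=O(p^{-n})$. Summing over $n$ gives the upper bound.

By (\ref{lip}), $f$ is Lipschitz, with a constant independent of $s$. It equals $ax^{d-1}$ on $[0,1]$. So its oscillation is at least $a/q$ on some interval $[i/q,(i+1)/q)$, on which $f_n$ is constant. Hence $\|f_n-f\|\geq a/(2q)$.
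\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(2)]
After coarsening the grading, we may assume $\Lambda=\Z\times\Z^{d-3}$, with the standard degree as first coordinate. Let $\Gamma=\{u\mid R_u\neq0\}$. This finitely generated semigroup generates $\Lambda$. So it contains a translate of $\sigma\cap\Lambda$, where $\sigma$ is the cone it spans.

Inverting the nonzero homogeneous elements of $R$ gives a Laurent polynomial ring $K[\Lambda]$, where $K$ is the function field of a surface $X$. We identify each $R_u$ with a subspace of $K$. After shrinking $\Spec A$, the same description holds for $R_s$, and $\dim(R_s)_u=\dim R_u$ for all $u$. Bounding the poles of the generators of $R$ shows that $\dim R_u=O(1+|u|^2)$.

Let $h_i\in R_{u_i}$ be nonzero generators of $I$. For $v\in\Lambda_\R$ put
$$\varphi_s(v)=p^{-2}\dim(I_s^{[p]})_{\lfloor pv\rfloor}=p^{-2}\dim\sum_ih_i^p(R_s)_{\lfloor pv\rfloor-pu_i}.$$

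\noindent{\bf Claim}. If $v$ is rational and no $v_i=v-u_i$ lies on the boundary of $\sigma$, then $\varphi_s(v)$ converges.
\vspace{3pt}

The indices with $v_i\notin\sigma$ contribute nothing for large $p$, so we discard them. Choose $e$ such that $ev\in\Lambda$ and each ring $\oplus_mR_{mev_i}$ is generated by $V_i=R_{ev_i}$. We may assume the same for $R_s$. As $v_i$ is interior to $\sigma$, for each $w\in\Lambda$ we have $mev_i-w\in\Gamma$ for large $m$. So the ratios of elements of $V_i$ generate $K$.

Blow up $X$ so that each $V_i$ generates an invertible subsheaf $\sO(L_i)$ of $K$. Then $V_i$ defines a birational morphism. Therefore
$$\dim V_{i,s}^m=m^2L_i^2/2+O(m),\qquad h^0(X_s,mL_i)=m^2L_i^2/2+O(m).$$
For the upper bound in the second formula, restrict to an integral member of $|L_i|$.

Put $m=\lfloor p/e\rfloor$. Then $\lfloor pv\rfloor-pu_i=mev_i+w$, where $w$ ranges over a finite set. Choose $m_0$, and nonzero elements $g_\pm\in R_{m_0ev_i\pm w}$ for each such $w$. We get
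$$g_+V_{i,s}^{m-m_0}\subset(R_s)_{\lfloor pv\rfloor-pu_i}\subset g_-^{-1}V_{i,s}^{m+m_0}.$$
Let $\Theta_i=L_i/e-{\rm div}(h_i)$. For some effective $D$ independent of $s$, both $h_i^p(R_s)_{\lfloor pv\rfloor-pu_i}$ and $H^0(\lfloor p\Theta_i\rfloor)$ lie in $H^0(\lfloor p\Theta_i\rfloor+D)$. By Lemma~\ref{twist}, both have codimension $O(p)$. The claim follows from (\ref{lin}) and Corollary~\ref{sum}.

If $v'-v$ is interior to $\sigma$, then $\lfloor pv'\rfloor-\lfloor pv\rfloor\in\Gamma$ for large $p$, and so $\varphi_s(v)\leq\varphi_s(v')$. Inserting a point as in the claim between $v$ and $v'$, we get
$$\limsup\varphi_s(v)\leq\liminf\varphi_s(v').$$
So on each line parallel to a given interior vector of $\sigma$, $\varphi_s$ converges outside a countable set. By Fubini's theorem it converges almost everywhere. The same argument applies to the unit ideal. By dominated convergence,
$$\int_0^xf_1(R_s,I_s)(t)\,dt=\int_{[0,x]\times\R^{d-3}}p^{-2}\dim(R_s/I_s^{[p]})_{\lfloor pv\rfloor}\,dv$$
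converges for every $x$. By part (1), so does $\int_0^xf(R_s,I_s)$.

The functions $f(R_s,I_s)$ are supported in $[0,N]$ and have a common Lipschitz constant. By the Arzel\`a-Ascoli theorem they are relatively compact in the supremum norm. Since their primitives converge, they have only one limit point as $s\to s_0$. So they converge uniformly. The statement about $f_m$ follows from part (1).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{local}]
We may assume $I\neq R$. Let $a_1,\ldots,a_n$ be homogeneous generators of $R$, and put
$$R'=k[t,a_1t,\ldots,a_nt]\subset R[t],\qquad I'=R'\cap I[t].$$
Then $R'$ is a standard graded domain of dimension $d+1$. Its grading by $\Z\times\Lambda$ has complexity at most two. The ideal $I'$ defines the finite subscheme $\Spec R/I$ of $\Proj R'$. Let $h_i$ be homogeneous generators of $I'$, of standard degrees $d_i$.

Choose $\bar m\geq1$ such that, for all $m\geq\bar m$ and all $s$ in an open set, $\sO(m)$ has no higher cohomology on $\Proj R'_s$ and has $(R'_s)_m$ as its space of sections. Put $N=\bar m+\sum d_i$. Consider the Koszul complex of sheaves on the $h_i^q$, twisted by $Nq$. Its terms have no higher cohomology, and its homology sheaves have finite support. So taking global sections commutes with homology, and
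$$\ell\big(R'_s/I_s'^{[q]}\big)_{Nq}=\ell\big(R_s/I_s^{[q]}\big).$$
The ideal $J=I'+R'_{\geq N+1}$ has finite colength, and $J_s^{[q]}$ agrees with $I_s'^{[q]}$ in degree $Nq$. Hence $e_{HK}(R_s,I_s)=f(R'_s,J_s)(N)$. This converges by Theorem~\ref{main}(2).
\end{proof}

\section{Some consequences and examples}

\begin{rmk}
For $d=3$ the proof gives a formula in characteristic $0$. Let $I$ have homogeneous generators of degrees $d_i$, and let $V=\ker(\oplus_i\sO(-d_i)\to\sO)$ be their syzygy bundle on $\Proj R$. Let $x>0$ be rational and different from all $d_i$. Choose a surjective map $\pi$ from a surface to $\Proj R$ such that $xL$ is integral, where $L$ is the pull back of a hyperplane section. In the proof of Corollary~\ref{sum} we then have $E\cong\pi^*V(xL)$. So, with $e(R)$ the multiplicity of $R$,
$$f^\infty(R,I)(x)=\frac{e(R)}{2}\Big(x^2-\sum_{d_i<x}(x-d_i)^2\Big)+\frac{\hat h(\pi^*V(xL))}{\deg\pi}.$$
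\end{rmk}

\begin{cor}
\begin{enumerate}
\item Let $h\in k[x_1,\ldots,x_n]$, $n\geq3$, be irreducible, with at most four terms and $h(0)=0$. Then $e_{HK}^\infty$ exists for the hypersurface $h=0$ at the origin.
\item The function $f^\infty$ exists for every Segre product of standard graded pairs $(R_i,I_i)$, where the $R_i$ are domains of dimension two or three.
\item If $R$ is a positively graded Gorenstein domain of dimension three with $R_0=k$, then the $F$-signatures of the $R_s$ converge as $s\to s_0$.
\end{enumerate}
\end{cor}
\begin{proof}
(1) We may assume that $h$ is not a monomial. The differences of its exponent vectors span a subgroup of $\Z^n$ of rank at most three. The quotient of $\Z^n$ by the saturation of this subgroup gives a grading of complexity at most two. Apply Corollary~\ref{local}.

(2) By [T3, Theorem~4.6 and Proposition~4.3], $f^\infty$ exists for normal domains of dimension two, and its existence passes to Segre products. For an arbitrary domain of dimension two, apply Theorem~\ref{main}(2) to $(R[y],(I,y))$. Its density function in characteristic $p$ is $\int_{x-1}^xf(R_s,I_s)$, with $f$ extended by zero. So the primitives of $f(R_s,I_s)$ converge, and hence so does $f(R_s,I_s)$, as above. Dimension three is Theorem~\ref{main}(2).

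(3) Let $J$ be a homogeneous parameter ideal and ${\bf m}$ the graded maximal ideal. By [HuL], the $F$-signature of $R_s$ is $e_{HK}(R_s,J_s)-e_{HK}(R_s,J_s:{\bf m}_s)$. Both terms converge by Corollary~\ref{local}.
\end{proof}

\begin{ex}
Here is a test datum with a nonzero Higgs field. Let $X$ be a compact two dimensional ball quotient, so that $K_X$ is ample and $c_1^2=3c_2$. The bundle $\Omega^1_X\oplus\sO_X$, with its tautological Higgs field, is Higgs semistable with respect to $K_X$. Numerically its Chern character is $3\exp(K_X/3)$.

Take a finite cover $\pi:Z\to X$ with $\pi^*K_X\sim6M$, and put $E=\pi^*\Omega^1_X(-M)$. The projection $\pi^*(\Omega_X^1\oplus\sO_X)(-M)\to E$ is a test datum on $(Z,M)$, with kernel $\sO(-M)$. Thus $\hat h(E)\geq\frac32M^2$, whereas $\ch_2(E)=M^2$. In particular $h^1(F^*E_s)\geq\frac12M^2p^2-O(p)$.
\end{ex}

\begin{rmk}\label{open}
Section 2 depends on two facts about surfaces: the truncated resolutions are sheaves, and double duals are locally free. In higher dimension the truncations are complexes, whose cohomology sheaves may have torsion and singularities of unbounded size. We have no analogue of Lemma~\ref{log} for them. So the Question is not settled here for general graded rings of dimension at least four, or general ungraded rings of dimension at least three.
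\end{rmk}

\section{Appendix}

\begin{lemma}\label{app}
Let $\sO\supset\Q$ be a discrete valuation ring with uniformizer $x$. Let $\vartheta,\partial$ be commuting derivations of $\sO$ with $\vartheta x=x$, $\vartheta\sO\subset x\sO$ and $\partial x=0$. Let $W$ be a finite dimensional vector space over $\sO[1/x]$, with commuting actions of $\vartheta$ and $\partial$ satisfying the Leibniz rule. For a lattice $Q_0\subset W$, put $Q_{m+1}=Q_m+\vartheta Q_m+\partial Q_m$. Then
$$Q_{m+1}=Q_m+\vartheta Q_m\quad\mbox{for all large } m.$$
\end{lemma}
\begin{proof}
We may complete $\sO$. Then $\sO=\kappa[[x]]$ with $\kappa=\ker\vartheta$, and $\partial$ acts on the coefficients. By faithful flatness we may also extend $\kappa$ finitely and adjoin $z=x^{1/e}$.

After such an extension, the Turrittin-Levelt theorem [Le] gives a decomposition $W=\oplus W_i$ with the following property. In a suitable basis of $W_i$, the matrix of $\vartheta$ is $\vartheta(g_i)+M_i$. Here the $g_i\in z^{-1}\kappa[z^{-1}]$ are distinct scalars, and $M_i$ is a matrix over $\kappa$, no two of whose eigenvalues differ by a nonzero element of $\frac1e\Z$.

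For $i\neq j$, the component $W_i\to W_j$ of $\partial$ is linear and commutes with $\vartheta$. It vanishes because $g_i\neq g_j$. Write the matrix of $\partial$ on $W_i$ as $\partial(g_i)+\sum_\nu N_\nu z^\nu$. The relation $[\vartheta,\partial]=0$ gives $(\nu/e+{\rm ad}\,M_i)N_\nu=0$ for $\nu\neq0$. Hence $N_\nu=0$ for $\nu\neq0$.

Let $L_i$ be the lattice spanned by the basis of $W_i$, and let $\lambda_i\geq0$ be the pole order of $g_i$ in $z$. The pole order of $\vartheta(g_i)$ is $\lambda_i$, and that of $\partial(g_i)$ is at most $\lambda_i$. So the lattices $L^{(m)}=\oplus_iz^{-a-m\lambda_i}L_i$ satisfy
$$L^{(m+1)}=L^{(m)}+\vartheta L^{(m)}\supset\partial L^{(m)}.$$
Choose $a$ with $Q_0\subset L^{(0)}$. Then $Q_m\subset L^{(m)}$ for all $m$.

Let $t$ be a central variable. The graded ring $\sO[t]\langle t\vartheta\rangle$ is left Noetherian, and $\oplus L^{(m)}t^m$ is a finitely generated module over it. So the submodule $\oplus Q_mt^m$ is generated in degrees at most some $m_0$. The ring is generated over $\sO$ by the elements $t$ and $t\vartheta$ of degree one. Hence $Q_{m+1}=Q_m+\vartheta Q_m$ for $m\geq m_0$.
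\end{proof}

\end{document}
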